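# A short proof of Zehavi's approximation theorem for maximum minimal vertex cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zehavi showed that a maximum-weight minimal vertex cover can be approximated within ratios between $1/2$ and $2/3$ in times between $O^*(3^{k/3})$ and $O^*(2^k)$, where $k$ is the vertex cover number. Her ratios tend to $1/2$ as the largest weight grows. We give a short proof of a stronger statement: ratio $2/3$ is achievable in time $O^*(3^{k/3})$ and polynomial space, for all nonnegative weights. The proof splits the vertices into three parts and discards the part that contributes least. A variant achieves every fixed ratio below $1$ in time $O^*((2-\varepsilon)^k)$.

## 1. Introduction

Let $G=(V,E)$ be a graph with vertex weights $w\ge 0$. A vertex cover is *minimal* if no proper subset of it is a vertex cover. Let $\mathrm{opt}$ be the largest weight of a minimal vertex cover of $G$, and let $k$ be the smallest size of a vertex cover. The notation $O^*$ hides factors polynomial in the input size. As usual, sums of weights can be computed and compared in polynomial time.

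### Previous results

Boria, Della Croce and Paschos [2] showed that, unless P = NP, no polynomial-time algorithm approximates $\mathrm{opt}$ within ratio $|V|^{\varepsilon-1/2}$, even for unit weights. Also for unit weights, Bonnet, Lampis and Paschos [1] obtained ratio $1/r$ in time $2^{O(|V|/r^2)}$, up to a polynomial factor.

Zehavi [8] observed that $\mathrm{opt}$ can be computed in time $O^*(2^k)$. She showed that time $O^*((2-\varepsilon)^k)$ would refute the Strong Exponential Time Hypothesis (SETH). Her main theorem is the following.

**Theorem Z** ([8, Theorem 1]). *Suppose that all weights are at least $1$, and let $M$ be the largest weight. Let*

$$\alpha<\frac{1}{2-\frac1{M+1}},\qquad x=1-\frac{1-\alpha}{M(2\alpha-1)+1-\alpha},\qquad c=\frac1{x^x(1-x)^{1-x}},$$

*and suppose that $c\ge 3^{1/3}$. Then a minimal vertex cover of weight at least $\alpha\cdot\mathrm{opt}$ can be found in time $O^*(c^k)$ and polynomial space.*

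In [8] these guarantees are stated for a particular algorithm. We obtain them with a different one. We know of no earlier simplification of the proof and no better trade-off in terms of $k$. Our comparisons are with the arXiv version of [8].

### What is new

**Theorem 1.** *For arbitrary nonnegative weights, a minimal vertex cover of weight at least $\frac23\,\mathrm{opt}$ can be found deterministically in time $O^*(3^{k/3})$ and polynomial space.*

**Theorem 1 implies Theorem Z in full.** Since $M\ge1$, every admissible $\alpha$ satisfies $\alpha<1/(2-\frac12)=\frac23$. Since $c\ge3^{1/3}$, we have $3^{k/3}\le c^k$.

Theorem 1 is also strictly stronger. Even for unit weights, Theorem Z gives only a ratio of about $0.532$ in time $O^*(3^{k/3})$, and its base $c$ tends to $2$ as $\alpha$ tends to $2/3$.

The new step is the three-part argument of Section 3. The tools it uses are known, and we credit and prove them. Section 4 extends the argument to all ratios below $1$ and is not needed for Theorem Z.

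## 2. Tools

Write $N(X)$ for the set of vertices with a neighbour in $X$, and $N[v]$ for the set consisting of $v$ and its neighbours.

**Completion.** Given an independent set $I$, extend it greedily to a maximal independent set of $G$ and take the complement. The result is a minimal vertex cover containing $N(I)$. We call it the *completion* of $I$. It is computed in polynomial time and has weight at least $w(N(I))$.

**Covering lists.** A *covering list* for $Z\subseteq V$ is a list of independent subsets of $Z$ such that every independent subset of $Z$ is contained in one of them. Repetitions are allowed. Lists are generated one set at a time and are never stored.

**Lemma 2.**

*(a) Every $Z\subseteq V$ has a covering list of length at most $3^{|Z|/3}$.*

*(b) If $W$ is independent and $A\subseteq V\setminus W$, then $A\cup W$ has a covering list of length at most $2^{|A|}$.*

*Each list can be generated in polynomial space, in time within a polynomial factor of the stated bound.*

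Part (a) is the bound of Miller–Muller and Moon–Moser [4], with the minimum-degree proof of Kratsch and Wood (see [7]). Part (b) and completion appear in [1].

*Proof.* (a) If $Z=\emptyset$, output $\emptyset$. Otherwise choose $v\in Z$ minimizing $s=|N[v]\cap Z|$. For each $u\in N[v]\cap Z$, recursively generate the list for $Z\setminus N[u]$, and output each of its sets with $u$ added. All outputs are independent.

Let $X\subseteq Z$ be independent. If $X$ misses $N[v]$, we can add $v$ to it, so assume that $X$ contains some $u\in N[v]$. Then $X\setminus\{u\}\subseteq Z\setminus N[u]$, and by induction some output contains $X$.

There are $s$ recursive calls, and by the choice of $v$ each removes at least $s$ vertices. By induction the length is at most
$$s\cdot3^{(|Z|-s)/3}\le3^{|Z|/3}.$$
Here we used $s^3\le3^s$, which holds for $s=1,2,3$ and persists because $(4/3)^3<3$. The recursion has depth at most $|Z|$ and one leaf per output, which gives the time and space bounds.

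(b) For each independent $J\subseteq A$, output $J\cup(W\setminus N(J))$. This set is independent, and it contains every independent $X\subseteq A\cup W$ with $X\cap A=J$. ∎

## 3. Proof of Theorem 1

As in [8], we first compute a minimum-size vertex cover $U$. This can be done in time $O^*(1.274^k)$ and polynomial space [3]. We need only time $O^*(3^{k/3})$, and the appendix derives that bound from Lemma 2(a).

**Algorithm.**

1. Split $U$ into two parts $A$ and $B$, each of size at most $\lceil k/2\rceil$. Let $W=V\setminus U$, which is independent.
2. Generate a covering list for $A\cup B$ by Lemma 2(a). Generate covering lists for $A\cup W$ and $B\cup W$ by Lemma 2(b).
3. Among all listed sets $I$, keep one maximizing $w(N(I))$, and return its completion.

**Time and space.** By Lemma 2, the space is polynomial and the time is $O^*(3^{k/3}+2\cdot2^{\lceil k/2\rceil})$. This is $O^*(3^{k/3})$ because $2^3<3^2$.

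**Ratio.** Let $S$ be a minimal vertex cover of weight $\mathrm{opt}$. By minimality, every $v\in S$ has a neighbour outside $S$. Fix one and call it the *witness* of $v$. The witnesses lie outside a vertex cover, so they form an independent set.

Divide $S$ into three classes according to whether the witness lies in $A$, $B$ or $W$, and discard the lightest class. The remaining set $S'$ has weight at least $\frac23\,\mathrm{opt}$. Its witnesses form an independent subset of $A\cup B$, $A\cup W$ or $B\cup W$, so some listed set $I$ contains all of them. Then $S'\subseteq N(I)$, and the returned cover has weight at least

$$w(N(I))\ \ge\ w(S')\ \ge\ \tfrac23\,\mathrm{opt}.$$

This proves Theorem 1, and with it Theorem Z. ∎

**Comparison with the original proof.** The proof in [8] computes a second minimum vertex cover, that of $G[U]$. Depending on its size, it runs one of two search procedures, with four and eight rules respectively. The analysis uses a case study of branching vectors, an entropy estimate for binomial coefficients, and two chains of inequalities that convert cardinalities into weights. That conversion introduces $M$.

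The proof above needs none of these steps. Lemma 2(a) does the work of the branching rules with a single rule, and the ratio follows from the pigeonhole principle.

The idea of enumerating each part of a vertex cover together with $W$ comes from [1]. With two parts, it gives ratio $1/2$, below every ratio in Theorem Z. Our observation is that $W$ can be treated as a third part, which may also be discarded, because the remaining pair $A\cup B$ has a short covering list of its own.

## 4. Every ratio below 1

**Theorem 3.** *Fix a rational $\rho\in(0,1]$. For arbitrary nonnegative weights, a minimal vertex cover of weight at least $\mathrm{opt}/(2-\rho)$ can be found deterministically in time $O^*(3^{k/3}+2^{\rho k})$ and polynomial space.*

*Proof.* If $k=0$, return $\emptyset$. Otherwise take $U$ and $W$ as before, and put $t=\lceil\rho k\rceil$. Arrange $U$ on a circle. For $1\le i\le k$, let $A_i$ consist of the $t$ consecutive vertices starting at the $i$-th. Each vertex of $U$ lies in $A_i$ for exactly $t$ indices $i$.

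Generate a covering list for $U$ by Lemma 2(a), and one for each $A_i\cup W$ by Lemma 2(b). Let $m$ be the largest value of $w(N(I))$ over all listed sets, and return the completion of a set attaining it. The time and space bounds follow from Lemma 2.

Fix an optimal $S$ and witnesses as before. Let $a$ be the total weight of the vertices of $S$ whose witness lies in $U$, and let $b$ be the total weight of those whose witness lies in $W$. The list for $U$ gives $m\ge a$.

By averaging, there is an $i$ such that the vertices of $S$ with witness in $A_i$ have total weight at least $(t/k)a\ge\rho a$. The list for $A_i\cup W$ then gives $m\ge b+\rho a$. Hence

$$\mathrm{opt}=(b+\rho a)+(1-\rho)a\le(2-\rho)m. \qquad ∎$$

Since $2^{0.528}<3^{1/3}$, the choice $\rho=0.528$ gives ratio $0.679$ in time $O^*(3^{k/3})$.

Taking $\rho$ close to $1$ shows that every fixed ratio $\alpha<1$ is achievable in time $O^*((2-\varepsilon)^k)$, where $\varepsilon>0$ depends only on $\alpha$. By Zehavi's lower bound, this is impossible for $\alpha=1$ unless SETH fails.

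## Appendix: computing a minimum vertex cover

The following argument removes the dependence on [3]. It uses iterative compression [6], which Peiselt [5] applied to vertex cover. Its only outside ingredient is the textbook fact that a maximum independent set of a bipartite graph can be found in polynomial time, by matching and Kőnig's theorem.

Write $V=\{v_1,\dots,v_n\}$ and $G_i=G[\{v_1,\dots,v_i\}]$. Starting from $U_0=\emptyset$, we compute a minimum vertex cover $U_i$ of each $G_i$.

The set $Z=U_{i-1}\cup\{v_i\}$ is a vertex cover of $G_i$ of size at most $k+1$, and $Y=V(G_i)\setminus Z$ is independent. For each $I$ in the covering list for $Z$ from Lemma 2(a), find a maximum independent set of the bipartite graph $G[I\cup Y]$. Every independent set of $G_i$ lies in one of the sets $I\cup Y$, so the largest set found is a maximum independent set of $G_i$. Let $U_i$ be its complement in $V(G_i)$.

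The $n$ rounds take time $O^*(3^{k/3})$ and polynomial space, and $U_n$ is a minimum vertex cover of $G$.
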